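# NUMERICAL CONNECTEDNESS THEOREMS IN ARBITRARY CODIMENSION

Claude

*Autonomous unpublished manuscript*

By the theorem of Fulton and Hansen ([FH]), a finite morphism $f:X\to\mathbf P^m\times\mathbf P^m$, with $X$ irreducible of dimension $>m$, pulls the diagonal back to a connected scheme. For divisors on a smooth surface, more is true. If a nef and big divisor $Z$ is the sum of two nonzero effective divisors $B$ and $B'$, possibly with common components, the Hodge index theorem gives $B\cdot B'>0$. This is the *numerical connectedness* of Franchetta, Ramanujam and Bombieri ([R], [B]; see [AT] for divisors in higher dimension).

Fulton and Lazarsfeld raised the problem of finding a numerical form of the connectedness theorem ([FL], §10; the suggestion is due, I believe, to Mumford). Debarre ([D]) made its hypotheses numerical, and so extended it to products of projective spaces and Grassmannians. Martinelli, Naranjo and Pirola ([MNP]) derived it from the index theorem. In both works the conclusion is topological. Our aim is to make the conclusion numerical, in any codimension and any characteristic, with nilpotents taken into account.

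The decomposition $Z=B+B'$ is replaced by a pair of subschemes linked in $Z$. Their intersection number $B\bullet B'$ is read off from Hilbert polynomials (§1). When $Z$ is a curve, it is $\chi(\mathcal O_B)+\chi(\mathcal O_{B'})-\chi(\mathcal O_Z)$, the number used by Catanese, Franciosi, Hulek and Reid to define numerical connectedness of abstract curves ([CFHR]). The main result of the first part (th. 3.2) implies that *if $X$ is smooth and the inverse image $Z$ of the diagonal has codimension $m$, every such pair satisfies*
$$B\bullet B'\ \ge\ \frac{\deg B\cdot\deg B'}{\deg Z}.$$
The same inequality holds for zero schemes of suitably positive vector bundles on any smooth projective variety, and it is sharp in every dimension and codimension. A version for cycles (th. 4.1) allows singularities and excess intersection, and contains the theorem of Fulton and Hansen.

The second part uses only the normal bundle. We prove that *a connected local complete intersection of positive dimension with ample normal bundle in a smooth projective variety is numerically connected*, and give criteria for normal bundles which are only nef or globally generated (th. 7.1). Hence the zero scheme of any regular section of an ample vector bundle is numerically connected as soon as its dimension is positive (cor. 7.2). So are the fibre products of Debarre's theorems, under his hypotheses, when the two varieties are smooth and the dimension is the expected one (cor. 7.3).

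The difficulty lies in the nilpotents. If $Z$ is a reduced complete intersection curve, one can apply the index theorem on a surface containing it. A thick curve may lie on no normal surface, and $B\bullet B'$ is not determined by the cycle of $B$. In codimension $\ge2$, the only general non-reduced case that I know how to extract from earlier work is that of complete intersections in projective space in characteristic zero, by the recent proof of the Eisenbud–Green–Harris conjecture ([O]).

We reduce to positive characteristic and pull $B$ back by a high power of Frobenius. The result is filtered by a decreasing family of subschemes of one integral surface, indexed by the lattice points of a cube. The theorem then follows from a Castelnuovo bound on that surface and a variance inequality on the cube. The use of Frobenius to discard lower order terms is classical (see [Ku], and [LLPZ] for recent applications to genus bounds on threefolds). The decreasing families serve as an asymptotic substitute for the monomial ideals of Eisenbud, Green and Harris.

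**Notation and conventions**

The base field $k$ is algebraically closed, of any characteristic. Varieties are integral and quasi-projective. A *curve* is a projective scheme of pure dimension one without embedded points. We write lci for local complete intersection.

Let $G$ be a coherent sheaf with projective support of dimension $\le1$, and $V$ a vector bundle. We write $[G]$ for the $1$-cycle of $G$ and $V\cdot G$ for the degree of $\det V$ on it, and similarly for subschemes. The Riemann–Roch formula reads
$$\chi(G\otimes V)=\operatorname{rk}(V)\,\chi(G)+V\cdot G .$$

In characteristic $p$, the letter $q$ denotes a power of $p$, and $J^{[q]}$ is the ideal generated by the $q$-th powers of the sections of an ideal $J$. Estimates $O(\cdot)$ in $q$ refer to $q\to\infty$ with all other data fixed.

To *reduce modulo $p$* a situation in characteristic zero is to spread it out over a finitely generated subring of $k$ and pass to the geometric fibre over a general closed point. This preserves integrality, connectedness, smoothness, regular sequences, ampleness and global generation. It also preserves any finite collection of inclusions of ideals, multiplicities, degrees and Euler characteristics.

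## I. PROJECTIVE SPACES

### 1. Linked subschemes

Let $Z$ be a projective lci scheme of pure dimension $r\ge1$. A *part* of $Z$ is a closed subscheme $B$ whose associated points are generic points of $Z$. It is *nontrivial* if $B\neq\varnothing$ and $B\ne Z$. The annihilator of the ideal $I_B\subset\mathcal O_Z$ defines the *residual* part $B'$. The local rings of $Z$ at its generic points are Gorenstein, so the cycles of $B$ and $B'$ add up to that of $Z$, and $B''=B$.

For a line bundle $L$, the polynomial
$$P(t)=\chi(\mathcal O_B\otimes L^t)+\chi(\mathcal O_{B'}\otimes L^t)-\chi(\mathcal O_Z\otimes L^t)=\chi(\mathcal O_B\otimes L^t)-\chi(I_{B'}\otimes L^t)$$
therefore has degree $<r$. We define $(B\bullet B')_L$ as its coefficient of $t^{r-1}/(r-1)!$, and omit $L$ when $r=1$.

This number vanishes if $B$ and $B'$ are disjoint. It is the degree of the $(r-1)$-cycle of $B\cap B'$ if they have no common component. For divisors on a smooth variety, it is $B\cdot B'\cdot L^{r-1}$.

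When $Z$ lies in a projective variety $X$, we call it *numerically connected* if $(B\bullet B')_L>0$ for every nontrivial part $B$ and every very ample $L$ on $X$.

If $Z$ is a curve and $G$ a coherent $\mathcal O_Z$-module, set
$$\phi_Z(G)=2\chi(G)+\omega_Z\cdot G .$$
This function is additive in exact sequences and vanishes on $\mathcal O_Z$. For a closed subscheme $B$, we write $\phi_Z(B)$ for $\phi_Z(\mathcal O_B)$.

**LEMMA 1.1.–** *Let $B$ be a part of $Z$. Let $h_1,\dots,h_{r-1}$ be sections of $L$ forming a regular sequence on $\mathcal O_Z$ and on $\mathcal O_B$, and let $B_1\subset Z_1$ be the schemes which they cut out. Then $(B\bullet B')_L=\phi_{Z_1}(B_1)$. In particular, $B\bullet B'=\phi_Z(B)=\phi_Z(B')$ when $r=1$.*

**Proof.** We have $I_{B'}=\mathcal Hom(\mathcal O_B,\mathcal O_Z)$. Since $Z$ is Gorenstein and $B$ is Cohen–Macaulay in codimension one, the sheaves $\mathcal Ext^i_Z(\mathcal O_B,\mathcal O_Z)$ have dimension $\le r-2$ for $i>0$, and vanish for $i>r$. By Serre duality, $P(t)$ agrees, up to terms of degree $\le r-2$, with
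$$\chi(\mathcal O_B\otimes L^t)-(-1)^r\chi(\mathcal O_B\otimes\omega_Z\otimes L^{-t}).$$
The $(r-1)$-th backward difference of this polynomial is
$$\chi(\mathcal O_{B_1}\otimes L^t)+\chi(\mathcal O_{B_1}\otimes\omega_Z\otimes L^{r-1-t}),$$
which is $\phi_{Z_1}(B_1)$ by adjunction. ∎

*Remark 1.2.–* If $Z$ is numerically connected, then $H^0(Z,\mathcal O_Z)=k$, as in [CFHR], th. 3.3. Indeed, the annihilator of a nonzero non-invertible function $u$ defines a nontrivial part $B$. We have $\mathcal O_B\simeq u\mathcal O_Z\subset I_{B'}$, so that $P(t)\le0$ for large $t$.

### 2. Three lemmas

The first lemma describes the effect of Frobenius on $\phi_Z$. The determinant computation is well known (*cf.* [Ku]).

**LEMMA 2.1.–** *Let $X$ be a smooth variety of dimension $n=c+1$ in characteristic $p$, and $Z\subset X$ an lci curve with normal bundle $N$. Let $B\subset Z$ be a closed subscheme, with ideal $J\subset\mathcal O_X$, and let $B_q$ be defined by $J^{[q]}$. Then $[B_q]=q^c[B]$ and*
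$$q^n\phi_Z(B)=2\chi(\mathcal O_{B_q})+\omega_X\cdot B_q+q\,N\cdot B_q .$$

**Proof.** On a regular local ring of dimension $c$, the $q$-th power map is flat and multiplies lengths by $q^c$. This gives the first assertion.

Let $F:X\to X$ be the $q$-th power map. It is finite and flat of degree $q^n$, and its norm is $u\mapsto u^{q^c}$. Hence $\det F_*M\simeq\det F_*\mathcal O_X\otimes M^{q^c}$ for every line bundle $M$. Duality gives $(F_*\mathcal O_X)^*\simeq F_*\omega_X^{1-q}$, so that $(\det F_*\mathcal O_X)^2\simeq\omega_X^{q^n-q^c}$. As $k$ is perfect,
$$2\chi(\mathcal O_{B_q})=2\chi(\mathcal O_B\otimes F_*\mathcal O_X)=2q^n\chi(\mathcal O_B)+(q^n-q^c)\,\omega_X\cdot B .$$
We conclude with $\omega_Z=\omega_X\otimes\det N$. ∎

Let $\Pi_c=\{0,\dots,q-1\}^c$. We write $\mathbf e_i$ for the unit vectors, $|m|$ for $\sum m_i$, and $\mathbf E$ for the mean over $\Pi_c$. For a function $\varphi$ on $\Pi_c$, set
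$$w_i(\varphi)=\mathbf E\Big(\varphi(m)\,\frac{q-1-2m_i}{q}\Big).$$
The next lemma combines Chebyshev's sum inequality with the usual tensorization of the variance.

**LEMMA 2.2.–** *If $\varphi:\Pi_c\to[0,1]$ is non-increasing in each variable, then $0\le w_i(\varphi)\le1$ and*
$$\sum_i w_i(\varphi)\ \ge\ \mathbf E(\varphi^2)-\mathbf E(\varphi)^2 .$$

**Proof.** For $c=1$, we have
$$w_1(\varphi)=q^{-2}\sum_{m<m'}\big(\varphi(m)-\varphi(m')\big)\ \ge\ q^{-2}\sum_{m<m'}\big(\varphi(m)-\varphi(m')\big)^2,$$
and the right side is the variance. Averaging over lines gives $w_i\ge0$ in general, and $w_i\le1$ is clear.

Let $\bar\varphi$ be the mean of $\varphi$ in the last variable. The variance of $\varphi$ is the variance of $\bar\varphi$ plus the mean of the variances in the last variable. The second term is at most $w_c(\varphi)$. By induction, the first is at most $\sum_{i<c}w_i(\bar\varphi)=\sum_{i<c}w_i(\varphi)$. ∎

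The third lemma is a Castelnuovo bound on a surface which need not be normal. Its proof follows the usual proof of the index theorem.

**LEMMA 2.3.–** *Let $S$ be an integral projective surface over an infinite field, and $L$ a globally generated line bundle with $d=L^2>0$. There is a constant $\gamma$ such that every closed subscheme $T\subsetneq S$, of degree $e=L\cdot T$, satisfies*
$$2\chi(\mathcal O_T)\ \ge\ -\frac{e^2}{d}-\gamma(e+1).$$

**Proof.** The dualizing sheaf $\omega_S$ is torsion-free of rank one, so it embeds in a line bundle $A$. Fix an integer $\kappa\ge1$ with $(\kappa-1)d>A\cdot L$. Let $\mathfrak a$ be the ideal of $T$, let $t_0$ be the largest integer $<e/d$, and set $t=t_0+\kappa$. Then $0\le t\le e+\kappa$ and $td>e+A\cdot L$.

A nonzero homomorphism $\mathfrak a\otimes L^t\to A$ would be injective. Its cokernel $G$ would satisfy $L\cdot G=A\cdot L-td+e<0$, which is impossible. Hence $H^2(S,\mathfrak a\otimes L^t)=0$.

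Choose a nonzero section $u$ of $L^\kappa$ which vanishes at no associated point of $T$. If $u'$ is a section of $L^{t_0}$ and $uu'$ vanishes on $T$, then so does $u'$. Since $t_0d<e$, this forces $u'=0$. Therefore
$$h^0(\mathfrak a\otimes L^t)\le h^0(L^t)-h^0(L^{t-\kappa}).$$
For large $t$, the function $h^0(L^t)$ is a polynomial of degree two. The right side is thus at most $\gamma_1(t+1)$, with $\gamma_1$ independent of $T$. With another such constant $\gamma_2$, we get
$$\chi(\mathcal O_T)+te=\chi(L^t)-\chi(\mathfrak a\otimes L^t)\ \ge\ \tfrac12dt^2-\gamma_2(t+1).$$
It remains to note that $dt^2-2te\ge-e^2/d$. ∎

### 3. The main inequality

We first recall, in a form suited to vector bundles, the construction by which Deligne turns the diagonal into a linear space (*cf.* [FL], §3).

**LEMMA 3.1.–** *Let $X$ be a projective variety, $E$ a vector bundle of rank $c$, and $L$ a line bundle, such that $L$ and $E\otimes L^{-1}$ are globally generated. Let $Z$ be the zero scheme of a section $s$ of $E$. There exist a projective bundle $X'\to X$ of relative dimension $c'-c$, a globally generated line bundle $L'$ on $X'$, and $c'$ sections of $L'$ whose zero scheme maps isomorphically onto $Z$. This isomorphism identifies the restrictions of $L'$ and $L$.*

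**Proof.** Let $W$ be a space of sections generating $E\otimes L^{-1}$, and $c'$ its dimension. Let $\mathcal K$ be the kernel of the surjection
$$(W\otimes\mathcal O_X)\oplus L^{-1}\longrightarrow E\otimes L^{-1}$$
given by evaluation and $-s$. Take for $X'$ the bundle of lines in $\mathcal K$, and $L'=\mathcal O(1)$. It is globally generated because $\mathcal K^*$ is. The homomorphism $\mathcal O(-1)\to W\otimes\mathcal O_{X'}$ vanishes exactly where the line is $0\oplus L^{-1}$, and that line lies in $\mathcal K$ exactly over the scheme $Z$. ∎

The diagonal of $\mathbf P^m\times\mathbf P^m$ is the zero scheme of a section of $E=p_1^*\mathcal O(1)\otimes p_2^*Q$, where $Q$ is the tautological quotient bundle. The lemma applies to its inverse images, with $L=p_1^*\mathcal O(1)$ and $W=k^{m+1}$. In this case $\mathcal K^*$ is the pull-back of $p_1^*\mathcal O(1)\oplus p_2^*\mathcal O(1)$.

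**THEOREM 3.2.–** *Let $X$ be a projective variety, $E$ a vector bundle of rank $c<\dim X$, and $L$ a line bundle, such that $L$ and $E\otimes L^{-1}$ are globally generated. Let $Z$ be the zero scheme of a section of $E$. Assume that $Z$ has codimension $c$, lies in the smooth locus of $X$, and has degree $d>0$ with respect to $L$. Then every part $B$ of $Z$ satisfies*
$$(B\bullet B')_L\ \ge\ \frac{\deg_L B\cdot\deg_L B'}{d}.$$

**Proof.** By lemma 3.1, we may assume that $Z$ is defined by sections $s_1,\dots,s_c$ of $L$. Adding general sections of $L$ to this list and applying lemma 1.1, we may assume that $Z$ is a curve. Then $n=\dim X=c+1$, and we must prove
$$\phi_Z(B)\ \ge\ d\,v(1-v),\qquad\text{where }v=\frac{L\cdot B}{d},$$
for every closed subscheme $B$ of $Z$. We may assume $c\ge1$ and, after reduction modulo $p$, that the characteristic is positive.

*The surface.* Let $K=k(t_1,\dots,t_{c-1})$, where the $t_i$ are indeterminates. Set $u_i=s_i-t_is_c$, and let $S\subset X_K$ be the zero scheme of $u_1,\dots,u_{c-1}$. The section $s_c$ cuts out $Z_K$ on $S$.

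Along $Z_K$, the sequence $(u_1,\dots,u_{c-1},s_c)$ is regular, so $S\smallsetminus Z_K$ is schematically dense in $S$. Moreover $S\smallsetminus Z_K$ is the generic fibre of
$$(s_1/s_c,\dots,s_{c-1}/s_c):\ X\smallsetminus\{s_c=0\}\longrightarrow\mathbf A^{c-1},$$
hence is integral. So $S$ is an integral projective surface over $K$, on which $L^2=d$. It need not be geometrically integral, and lemma 2.3 does not require that.

*The filtration.* Let $\mathcal A=\mathcal O_{B_q}\otimes_kK$. We have $u_i^q=s_i^q-t_i^qs_c^q=0$ and $s_c^q=0$ in $\mathcal A$. Order $\Pi_{c-1}$ lexicographically. Let $\mathcal A_{\ge m}$ and $\mathcal A_{>m}$ be the ideals of $\mathcal A$ generated by the monomials $u^{m'}$ with $m'\ge m$ and $m'>m$ respectively.

The quotient $\mathcal A_{\ge m}/\mathcal A_{>m}$ is generated by $u^m$, and is killed by the $u_i$ and by $s_c^q$. Thus
$$\mathcal A_{\ge m}/\mathcal A_{>m}\simeq\mathcal O_{T_m}\otimes L^{-|m|},$$
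where $T_m$ is a closed subscheme of the divisor $qZ_K$ of $S$. If $au^m\in\mathcal A_{>m}$, then $au^{m+\mathbf e_i}\in\mathcal A_{>m+\mathbf e_i}$. Hence $T_{m+\mathbf e_i}\subset T_m$.

It follows that $\varphi(m)=(L\cdot T_m)/(qd)$ is non-increasing in each variable, with values in $[0,1]$. Since $\sum_mL\cdot T_m=L\cdot B_q=q^c\,L\cdot B$, its mean is $v$.

*The estimate.* The normal bundle of $Z$ is $L^{\oplus c}$. Lemma 2.1 gives
$$q^n\phi_Z(B)=\sum_{m\in\Pi_{c-1}}\Big(2\chi(\mathcal O_{T_m})+(qc-2|m|)\,L\cdot T_m\Big)+O(q^c).$$
By lemma 2.3, we have $2\chi(\mathcal O_{T_m})\ge-q^2d\,\varphi(m)^2-\gamma(qd+1)$, with $\gamma$ independent of $q$ and $m$. We also have $qc-2|m|\ge q+\sum_{i<c}(q-1-2m_i)$. Dividing by $q^n$, we obtain
$$\phi_Z(B)\ \ge\ d\Big(\mathbf E(\varphi)-\mathbf E(\varphi^2)+\sum_{i<c}w_i(\varphi)\Big)-O(1/q).$$
By lemma 2.2, the right side is at least $d(v-v^2)-O(1/q)$. Let $q$ tend to infinity. ∎

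**COROLLARY 3.3.–** *Let $X$ be a smooth projective variety of dimension $>m$, and $f:X\to\mathbf P^m\times\mathbf P^m$ a finite morphism such that $Z=f^{-1}(\Delta)$ has codimension $m$. With respect to the hyperplane bundle of $\Delta\simeq\mathbf P^m$, every part $B$ of $Z$ satisfies*
$$B\bullet B'\ \ge\ \frac{\deg B\cdot\deg B'}{\deg Z}.$$

For example, let $Y_1$ and $Y_2$ be smooth subvarieties of $\mathbf P^m$, of degrees $d_1$ and $d_2$, which meet properly in a curve. Every curve $B\subset Y_1\cap Y_2$ of degree $e$, reduced or not, satisfies
$$2p_a(B)-2\ \le\ (K_{Y_1}+K_{Y_2})\cdot B+me+\frac{e^2}{d_1d_2}.$$

The thresholds $5$ and $10$, familiar from adjoint systems on surfaces, also persist in every dimension.

**COROLLARY 3.4.–** *In theorem 3.2, assume that $Z$ is a curve.*

a) *If $d\ge5$ and every integral curve in $Z$ has degree $\ge2$, then $\omega_Z$ is globally generated or $Z\simeq\mathbf P^1$.*

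b) *If $d\ge10$ and every integral curve in $Z$ has degree $\ge3$, then $\omega_Z$ is very ample or $Z$ is a finite flat double cover of $\mathbf P^1$.*

**Proof.** For a nontrivial part, the integer $B\bullet B'$ is at least $2(d-2)/d>1$ in case a), and at least $3(d-3)/d>2$ in case b). So $Z$ is $2$-connected, respectively $3$-connected, in the sense of [CFHR]. The stated conclusions hold for all such Gorenstein curves (*loc. cit.*, th. 3.3 and 3.6). ∎

*Remarks 3.5.–* 1) The theorem is sharp in every dimension and codimension. Take $X$ smooth of dimension $n$, $L=H^a$ with $H$ very ample, and $E=L^{\oplus c}$. Suppose that $s_c=uu'$, with $u\in H^0(H^j)$. The part $B$ defined by $s_1,\dots,s_{c-1},u$ makes both sides equal to $j(a-j)a^{n-2}H^n$.

2) Smoothness along $Z$ cannot be dropped. Let $X$ be the cone over an elliptic normal curve of degree $d\ge9$, and $Z$ a general hyperplane section through the vertex. Then $Z$ is a Gorenstein union of $d$ lines, any $d-1$ of which have independent directions. Every nontrivial part has $\chi(\mathcal O_B)+\chi(\mathcal O_{B'})-\chi(\mathcal O_Z)=2$.

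### 4. Singular varieties and excess intersections

If one splits only the underlying set of $Z$, no hypothesis of smoothness or of dimension is needed. By lemma 3.1, it is enough to consider linear sections.

Let $X$ be a projective variety of dimension $n$, and $L$ an ample and globally generated line bundle. Let $Z\neq X$ be the zero scheme of $c<n$ sections of $L$. Its *excess* is $e=\dim Z-(n-c)$, and $0\le e\le c-1$.

Let $\pi:\tilde X\to X$ be the normalized blow-up of $Z$, with exceptional divisor $D$. The line bundle $M=\pi^*L(-D)$ defines a morphism to $\mathbf P^{c-1}$, so $M^c=0$. We omit $\pi^*$ and set $\theta=\sum_{b=0}^{c-1}L^{c-1-b}M^b$. Then $\pi_*(\theta\cdot D)$ is the localized intersection class of the $c$ sections ([Fu], §14.1).

Write the set $Z$ as the union of two strictly smaller closed subsets $Z'$ and $Z''$. We can then write $D=D'+D''$, where $D'$ and $D''$ are nonzero effective Weil divisors without common component, lying over $Z'$ and $Z''$ respectively. Fix such a decomposition.

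For a subvariety $T\subset\tilde X$ of codimension two, let $(D'\cdot D'')_T\in\mathbf Q_{\ge0}$ be Mumford's intersection number in the normal local ring $\mathcal O_{\tilde X,T}$ ([M]). It is computed on a resolution; see [Li1], [Li2] for excellent surfaces. Set $D'\cdot D''=\sum_T(D'\cdot D'')_T[T]$, and
$$\zeta'=\pi_*(\theta\cdot D'),\qquad\zeta''=\pi_*(\theta\cdot D''),\qquad\zeta'\bullet\zeta''=\pi_*\big(\theta\cdot(D'\cdot D'')\big).$$
The last class lies in $A_{n-c-1}(Z'\cap Z'')_{\mathbf Q}$.

**THEOREM 4.1.–** *The degrees $d'$ and $d''$ of $\zeta'$ and $\zeta''$ are positive, their sum is $L^n$, and*
$$\deg_L(\zeta'\bullet\zeta'')\ \ge\ \frac1{e+1}\cdot\frac{d'd''}{d'+d''}.$$

In particular, $Z'$ meets $Z''$. For a finite morphism to $\mathbf P^m\times\mathbf P^m$, the bundle $L'$ of lemma 3.1 is ample, and we recover the theorem of Fulton and Hansen.

**Proof.** For $0\le b<c$, set
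$$\mu_b=L^{n-b}M^b,\qquad a_b=D'L^{n-1-b}M^b,\qquad\epsilon_b=(D'\cdot D'')L^{n-2-b}M^b .$$
These numbers are nonnegative. Let $\mu_b=a_b=0$ for $b\ge c$, and $A_b=\sum_{j\ge b}a_j$.

Since $D=L-M$, we have $a_b\le\mu_b-\mu_{b+1}$, hence $A_b\le\mu_b$. Moreover $d'=A_0$ and $d'+d''=\mu_0$. The class $L+M$ is ample on $\tilde X$, so some $a_b$ is positive. Thus $d'>0$, and likewise $d''>0$.

Set $V_b=A_b(\mu_b-A_b)/\mu_b$, with $V_b=0$ if $\mu_b=0$. This is the minimum over real $\lambda$ of $A_b-2\lambda A_b+\lambda^2\mu_b$. We claim that
$$\epsilon_b\ \ge\ V_b-2V_{b+1}+V_{b+2}\qquad(0\le b<c).\tag{4.2}$$

This is clear if $\mu_b=0$. Otherwise, let $S$ be the intersection in $\tilde X$ of $b$ members of $|M|$ and $n-2-b$ members of $|L|$ with independent indeterminate coefficients. It is the generic fibre, over the space of coefficients, of a vector bundle on $\tilde X$. So it is an integral normal projective surface over a field.

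The local rings of $S$ at the points of $D'\cap D''$ are obtained from the rings $\mathcal O_{\tilde X,T}$ by adjoining indeterminates and localizing at the extended maximal ideal. Resolutions pull back under this operation, so Mumford's numbers are unchanged. Hence $D'\cdot D''=\epsilon_b$ on $S$.

Let $\lambda=A_{b+1}/\mu_{b+1}$, or $\lambda=0$ if $\mu_{b+1}=0$. On $S$, we have $L^2=\mu_b$ and $(D'+\lambda M)\cdot L=A_b$. The index theorem gives
$$D'^2+2\lambda a_{b+1}+\lambda^2\mu_{b+2}\ \le\ A_b^2/\mu_b .$$
Since $\epsilon_b=a_b-a_{b+1}-D'^2$, we get
$$\epsilon_b\ \ge\ V_b-2V_{b+1}+\big(A_{b+2}-2\lambda A_{b+2}+\lambda^2\mu_{b+2}\big),$$
which proves (4.2).

Let $b_0=c-1-e$. For $b<b_0$, we have $n-1-b>\dim Z$, so that $a_b=0$ and $\mu_b=\mu_{b+1}$. Hence $V_{b_0}=V_0$. Summing (4.2) with the weights $b-b_0+1\le e+1$ gives
$$(e+1)\sum_{b=0}^{c-1}\epsilon_b\ \ge\ \sum_{b=b_0}^{c-1}(b-b_0+1)\epsilon_b\ \ge\ V_{b_0}=\frac{d'd''}{d'+d''}.$$
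Finally, $\sum_b\epsilon_b$ is the degree of $\zeta'\bullet\zeta''$. ∎

## II. POSITIVE NORMAL BUNDLES

In §§5 and 6, $X$ is a smooth variety of dimension $n=c+1\ge2$, and $Z\subset X$ is an lci curve with ideal $I$ and normal bundle $N$.

In characteristic $p$, for a vector bundle $V$, let $\mathsf T(V)$ be the quotient of $\operatorname{Sym}V$ by the $q$-th powers of the sections of $V$. It is locally free, with a local basis of monomials indexed by $\Pi_{\operatorname{rk}V}$.

If $B\subset Z$ is a closed subscheme with ideal $J$, we write $\mathcal G$ for the graded ring of $\mathcal O_{B_q}$ for the $I$-adic filtration. Since $I^{[q]}\subset J^{[q]}$, it is a quotient of the $\mathcal O_Z$-algebra $\mathsf T(N^*)$. It has the same cycle and the same Euler characteristic as $\mathcal O_{B_q}$.

### 5. Nef normal bundles

On an integral curve, $N\langle\mu\rangle$ denotes the twist of $N$ by a $\mathbf Q$-divisor of degree $\mu$ ([L], §6.2).

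**LEMMA 5.1.–** *Let $C$ be an integral curve in characteristic $p$, $G$ a torsion-free sheaf of rank one, and $N$ a vector bundle of rank $c$ such that $N\langle-\mu\rangle$ is ample. There is a constant $\gamma$ such that, for every $q$ and every quotient $\mathsf T(N^*)$-module $\mathcal M$ of $G\otimes\mathsf T(N^*)$, of rank $vq^c$ over $\mathcal O_C$,*
$$\frac{2\chi(\mathcal M)+q\,N\cdot\mathcal M}{q^{c+1}}+\frac\gamma q\ \ge\ \begin{cases}\mu\,v(1-v)&\text{if }\mu\ge0,\\ \mu c&\text{if }\mu\le0.\end{cases}$$

**Proof.** The sheaf $G$ contains a line bundle $G'$. Replacing $\mathcal M$ by the image of $G'\otimes\mathsf T(N^*)$ keeps its rank and does not increase $\chi$. Twisting by $G'^{-1}$ changes $\chi$ by $O(q^c)$. So we may assume $G=\mathcal O_C$.

An ample bundle on a smooth curve has a globally generated Frobenius pull-back ([H], prop. 7.3). Hence there exist a smooth curve $C'$, a finite surjection $\pi:C'\to C$ of degree $\delta$, and a line bundle $A'$ of degree $\mu\delta$, such that $\pi^*N\otimes A'^{-1}$ is globally generated. A globally generated bundle of rank $\ge2$ on a curve has a nowhere vanishing section. It follows that $\pi^*N^*$ has a complete flag of subbundles whose quotients have degrees $-a_i\delta$, with $a_i\ge\mu$ and $\sum a_i=N\cdot C$.

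Choose a line bundle $A$ on $C$ and an injection $A^{\oplus\delta}\to\pi_*\mathcal O_{C'}$, with cokernel $\tau$ of finite length. After tensoring with $\mathcal M$, the kernel has finite length, and the cokernel has length at most $q^c\operatorname{length}(\tau)$. Therefore
$$\chi(\pi^*\mathcal M)\le\delta\,\chi(\mathcal M)+O(q^c).$$

Let $y_1,\dots,y_c$ be a local basis of $\pi^*N^*$ such that $y_1,\dots,y_i$ generate the $i$-th step of the flag. A change of such bases multiplies $y^m$ by a unit and adds lexicographically larger monomials. So the $y^{m'}$ with $m'\ge m$ span a well-defined subbundle of $\mathsf T(\pi^*N^*)$. The quotients of this filtration are line bundles of degrees $-\delta\sum a_im_i$.

Each quotient of the induced filtration of $\pi^*\mathcal M$ is either the whole line bundle or a sheaf of finite length. Let $\Omega\subset\Pi_c$ be the set of indices of the first kind; it has $vq^c$ elements. Multiplication by $y_i$ shows that $m\notin\Omega$ implies $m+\mathbf e_i\notin\Omega$. We obtain
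$$2\chi(\mathcal M)+q\,N\cdot\mathcal M\ \ge\ \sum_{m\in\Omega}\sum_ia_i(q-2m_i)-O(q^c)\ =\ q^{c+1}\sum_ia_iw_i(\mathbf 1_\Omega)-O(q^c).$$
The error terms are uniform in $\mathcal M$, and lemma 2.2 finishes the proof. ∎

For a fibre of a fibred surface, part a) of the next theorem is the inequality of Zariski's lemma.

**THEOREM 5.2.–** *Assume that $N$ is nef.*

a) *Every closed subscheme $B$ of $Z$ satisfies $\phi_Z(B)\ge0$.*

b) *Suppose that $Z$ is connected and that $\phi_Z(B)=0$ for a nontrivial part $B$. Then $B$ and $B'$ both have the same support as $Z$, and $N$ is ample on no component of $Z$.*

**Proof.** Let $\ell$ be the sum of the multiplicities of the components of $Z$. Fix a rational $\varepsilon>0$. The twist $N\langle\varepsilon\rangle$ is ample on each component, and this survives reduction modulo $p$. We work in positive characteristic under this hypothesis alone, and let $\varepsilon$ tend to $0$ at the end.

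Since $Z$ has no embedded point, there is a chain of ideals $\mathcal O_Z=\mathfrak n_0\supset\dots\supset\mathfrak n_\ell=0$ in which each $G_\alpha=\mathfrak n_\alpha/\mathfrak n_{\alpha+1}$ is torsion-free of rank one on a reduced component $C_\alpha$. We may prescribe $C_0$, and then $G_0=\mathcal O_{C_0}$.

The module $\mathcal G_\alpha=\mathfrak n_\alpha\mathcal G/\mathfrak n_{\alpha+1}\mathcal G$ is a quotient of $G_\alpha\otimes\mathsf T(N^*)$. Let $v_\alpha q^c$ be its rank. By lemma 2.1,
$$\phi_Z(B)=\sum_\alpha\beta_\alpha+O(1/q),\qquad\text{where }\beta_\alpha=q^{-n}\big(2\chi(\mathcal G_\alpha)+q\,N\cdot\mathcal G_\alpha\big).$$
Lemma 5.1 gives $\beta_\alpha\ge-c\varepsilon-O(1/q)$. Hence $\phi_Z(B)\ge-c\ell\varepsilon$, which proves a).

For b), recall that $\phi_Z(B)=\phi_Z(B')$. It suffices to prove $\phi_Z(B)>0$ in the two cases below. In each, the constants $\nu$ and $\mu$ are chosen over the original field, before $\varepsilon$ and before the reduction.

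*First case: the support of $B$ is not $Z$.* Take for $C_0$ a component which is not contained in $B$ and meets it at a point $z$. Let $t\in\mathfrak m_z$ be a nonzerodivisor on $\mathcal O_{Z,z}$. Set $\mathfrak a=I+(t)\subset\mathcal O_{X,z}$, and choose $\nu$ with $\mathfrak m_z^\nu\subset\mathfrak a$. With $l=\lfloor q/\nu\rfloor$, we have $J^{[q]}\subset\mathfrak m_z^q\subset\mathfrak a^l$ at $z$.

Since $t$ is a nonzerodivisor on every $I^i/I^{i+1}$, we have $I^j\cap\mathfrak a^l\subset I^{j+1}+t^{l-j}I^j$ for $j<l$. So $\mathcal G_0=\mathcal G\otimes\mathcal O_{C_0}$, which has finite length, surjects onto
$$\bigoplus_{j<l}\operatorname{Sym}^jN^*\otimes\mathcal O_{C_0,z}/(t^{l-j}).$$
Its length is therefore at least $\binom{l+c}{c+1}\ge l^n/n!$. Letting $q\to\infty$ gives
$$\phi_Z(B)\ \ge\ \frac{2}{n!\,\nu^n}-c\ell\varepsilon .$$

*Second case: $N$ is ample on a component $C$ contained in both $B$ and $B'$.* Choose $\mu>0$ such that $N\langle-\mu\rangle$ is ample on $C$, and $\nu$ such that $\mathfrak m_C^\nu\subset I$ in $\mathcal O_{X,C}$. With $l=\lfloor q/\nu\rfloor$, we have $J^{[q]}\subset I^l$ in that ring. So $\mathsf T(N^*)\to\mathcal G$ is bijective in degrees $<l$ at the generic point of $C$.

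Consequently $v_\alpha\ge l^c/(c!\,q^c)$ whenever $C_\alpha=C$. For these indices, the sum of the $1-v_\alpha$ is the multiplicity of $C$ in $B'$, which is at least $1$. Applying lemma 5.1 to them with this $\mu$ gives
$$\phi_Z(B)\ \ge\ \frac{\mu}{c!\,\nu^c}-c\ell\varepsilon .$$

In both cases, $\phi_Z(B)>0$ follows on taking $\varepsilon$ small. ∎

### 6. Globally generated normal bundles

In a homogeneous space, the normal bundle of an intersection may be ample on no component. The following result deals with this situation. If a finite-dimensional space $W$ of sections generates $N$, each fibre $N_z^*$ is a subspace of $W^*$.

**THEOREM 6.1.–** *Assume that $Z$ is connected, that $W$ generates $N$, and that $\bigcap_{z\in Z}N_z^*=0$. Then $Z$ is numerically connected.*

**Proof.** By th. 5.2, we must exclude a nontrivial part $B$ with $\phi_Z(B)=0$, and such a part has the same support as $Z$. The last hypothesis involves only finitely many points $z$, so we may reduce modulo $p$. Fix $q$ such that $J^{[q]}\subset I$.

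Call an $\mathcal O_Z$-module *balanced* if $\phi_Z$ vanishes on it and is nonnegative on all its quotients. As with semistable sheaves of a fixed slope, the additivity of $\phi_Z$ shows that balanced sheaves are stable under direct sums, kernels and cokernels. They have no nonzero subsheaf of finite length. So they form an abelian category in which every object has finite length, and whose simple objects have only scalar endomorphisms. A quotient of a balanced sheaf on which $\phi_Z$ vanishes is balanced.

By th. 5.2.a), $\mathcal O_Z$ is balanced. Let $\sigma\subset\mathcal O_Z$ be a simple subobject. It is the ideal of a part other than $Z$ on which $\phi_Z$ vanishes. By th. 5.2.b), the support of $\sigma$ is all of $Z$.

Let $\mathsf T=\mathsf T(W^*)$, a finite-dimensional $k$-algebra, and consider the quotient
$$\mathcal G^+=\mathcal G\otimes_{\mathsf T(N^*)}(\mathcal O_Z\otimes_k\mathsf T)$$
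of $\mathcal O_Z\otimes\mathsf T$. Let $Q=(W^*\otimes\mathcal O_Z)/N^*$, of rank $\rho$. Then $\mathcal G^+$ has a filtration with graded sheaf $\mathcal G\otimes\mathsf T(Q)$. By the splitting principle, $c_1(\mathsf T(Q))=\frac12q^\rho(q-1)\,c_1(N)$. Lemma 2.1 therefore gives
$$\phi_Z(\mathcal G^+)=q^\rho\big(\phi_Z(\mathcal G)+(q-1)\,N\cdot B_q\big)=q^{\rho+n}\phi_Z(B)=0 .$$
So $\mathcal G^+$ is balanced. The kernel of $\sigma\otimes\mathsf T\to\mathcal G^+$ is then balanced too, hence equal to $\sigma\otimes\mathfrak b$ for a vector subspace $\mathfrak b\subset\mathsf T$. The degree zero part of $\mathcal G^+$ is $\mathcal O_Z$, so $1\notin\mathfrak b$.

Let $z\in Z$, and let $w\in W$ vanish at $z$. Extend $w$ to a local section $\tilde w$ of the subbundle $\ker(W\otimes\mathcal O_Z\to N)$. The substitution $\xi\mapsto\xi+\langle\xi,\tilde w\rangle\tau$, for $\xi\in W^*$, defines near $z$ a ring homomorphism
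$$\mathcal O_Z\otimes\mathsf T\longrightarrow\mathcal O_Z\otimes\mathsf T[\tau]/(\tau^q).$$
Its coefficients are the divided derivatives $\partial^{(j)}_{\tilde w}$, for $0\le j<q$. They are $\mathsf T(N^*)$-linear. So they preserve both $\sigma\otimes\mathsf T$ and the kernel of $\mathcal O_Z\otimes\mathsf T\to\mathcal G^+$, hence also $\sigma\otimes\mathfrak b$. Since $\sigma\otimes k(z)\ne0$, the subspace $\mathfrak b$ is stable under the $\partial_w^{(j)}$.

By hypothesis, $W$ has a basis consisting of such vectors $w$, for various points $z$. Use the dual basis as variables. If $y^m$ is a monomial of maximal degree in a nonzero element of $\mathfrak b$, then $\partial^{(m)}$ sends that element to a nonzero constant. Since $1\notin\mathfrak b$, we conclude that $\mathfrak b=0$.

At a generic point $\eta$ of $Z$, the nonzero ideal $\sigma_\eta$ contains the socle of the Gorenstein ring $\mathcal O_{Z,\eta}$. Every nonzero submodule of $\mathcal O_{Z,\eta}\otimes\mathsf T$ therefore meets $\sigma_\eta\otimes\mathsf T$ nontrivially. So $\mathcal O_Z\otimes\mathsf T\to\mathcal G^+$ is bijective at $\eta$. This gives $q^{\rho+c}[Z]=[\mathcal G^+]=q^{\rho+c}[B]$, a contradiction. ∎

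*Remark 6.2.–* The hypothesis on the $N_z^*$ cannot be omitted. A double fibre $Z=2F$ of a fibred surface has trivial normal bundle, and $F\cdot F=0$.

### 7. Connectedness theorems

**THEOREM 7.1.–** *Let $X$ be a smooth projective variety, and $Z\subsetneq X$ a connected lci subscheme of dimension $r\ge1$ whose normal bundle $N$ is nef. Then $(B\bullet B')_L\ge0$ for every part $B$ and every very ample $L$ on $X$. Moreover, $Z$ is numerically connected in each of the following cases:*

a) *$Z$ is generically reduced along at least one component;*

b) *$N$ is ample on at least one component;*

c) *$N$ is generated by a space of sections $W$, and $\bigcap_{z\in Z}N_z^*=0$ in $W^*$.*

**Proof.** Fix $B$. Replacing $L$ by a power multiplies $(B\bullet B')_L$ by a positive number, so we are free to do so. Cut $Z$ by $r-1$ general sections of $L$ on $X$, as in lemma 1.1.

The resulting curve $Z_1$ is connected, because an ample divisor on a connected Cohen–Macaulay projective scheme of dimension $\ge2$ is connected. Its normal bundle $N\oplus L^{\oplus(r-1)}$ is nef. The first assertion follows from th. 5.2.a).

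If $B$ is nontrivial, then $0<\deg B_1<\deg Z_1$. Removing the embedded points of $B_1$ gives a nontrivial part of $Z_1$ and does not increase $\phi_{Z_1}$. So it suffices that $Z_1$ be numerically connected. Conditions a) and b) pass to $Z_1$, and th. 5.2.b) applies.

In case c), choose finitely many points $z_i$ with $\bigcap N_{z_i}^*=0$. This condition is open, so we may take them in the dense open set where $\mathcal O_B$ is Cohen–Macaulay or zero. After replacing $L$ by a power, the sections vanishing at the $z_i$ have no other base point. Then $r-1$ general such sections still form a regular sequence on $\mathcal O_Z$ and on $\mathcal O_B$. As $L$ is very ample, the curve $Z_1$ satisfies the hypotheses of th. 6.1 for the space $W\oplus H^0(X,L)^{\oplus(r-1)}$. ∎

**COROLLARY 7.2.–** *Let $E$ be an ample vector bundle of rank $c$ on a smooth projective variety $X$ of dimension $n>c$. If the zero scheme $Z$ of a section of $E$ has codimension $c$, it is numerically connected.*

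**Proof.** By th. 7.1.b), we need only know that $Z$ is connected. We recall Sommese's argument ([L], §7.1.A), which works in any characteristic. The section defines an ample divisor in the bundle of rank one quotients of $E$. Its complement is affine of dimension $n+c-1\le2n-2$, and is a bundle of affine spaces over $U=X\smallsetminus Z$. Hence $H^{2n-1}(U,\mathbf Q_\ell)=0$. By Poincaré duality $H^1_c(U,\mathbf Q_\ell)=0$, so that $H^0(X,\mathbf Q_\ell)\to H^0(Z,\mathbf Q_\ell)$ is onto. ∎

We come to the situations studied by Debarre. For $V=\mathbf P^{n_1}\times\dots\times\mathbf P^{n_s}$ and $I\subset\{1,\dots,s\}$, let $p_I$ be the projection onto the factors indexed by $I$. On the Grassmannian $V=G(a,\mathbf P^m)$, the Schubert classes $\sigma_{1,\dots,1}$ and $\sigma_{m-a}$ are those of the subspaces lying in a hyperplane and passing through a point, respectively.

**COROLLARY 7.3.–** *Let $X$ and $Y$ be smooth projective varieties, and $f:X\to V$, $g:Y\to V$ morphisms. Assume that one of the following holds:*

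a) *$V=\mathbf P^{n_1}\times\dots\times\mathbf P^{n_s}$, and $\dim p_If(X)+\dim p_Ig(Y)>\sum_{i\in I}n_i$ for every nonempty $I$;*

b) *$V=G(a,\mathbf P^m)$, and $[f(X)]\cdot[g(Y)]\cdot(\sigma_{1,\dots,1}+\sigma_{m-a})\ne0$.*

*If the scheme $Z=X\times_VY$ has dimension $\dim X+\dim Y-\dim V$, it is numerically connected.*

**Proof.** Under either hypothesis, $Z$ has positive dimension and is connected ([D], th. 2.2 and cor. 7.3). It is an lci in $X\times Y$, and its normal bundle is the pull-back of $T_V$. We check condition c) of th. 7.1.

In case b), $T_V$ is generated by $W=\operatorname{End}(k^{m+1})$, which we identify with its dual by the trace. The cotangent space at $\Lambda$ consists of the $\xi$ with $\operatorname{im}\xi\subset\Lambda\subset\ker\xi$. Suppose that some $\xi\ne0$ is cotangent at every point of $f(X)\cap g(Y)$. Then all these subspaces $\Lambda$ pass through a fixed point and lie in a fixed hyperplane. So none of them lies in a general hyperplane, and none passes through a general point. This contradicts the hypothesis.

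In case a), take $W=\bigoplus\operatorname{End}(k^{n_i+1})$. A nonzero common covector would force $f(X)\cap g(Y)$ into a fibre of some $p_i$.

Now $\dim p_ig(Y)\ge1$. The inverse image in $Y$ of a general hyperplane of $\mathbf P^{n_i}$ therefore has a component $Y_1$ meeting the open set where the fibres of all the $p_Ig$ have their generic dimension. Thus $\dim p_Ig(Y_1)\ge\dim p_Ig(Y)-1$ for every $I$. The pair $(X,Y_1)$ satisfies the inequalities of a) with $\ge$ in place of $>$, and these imply that $f(X)$ meets $g(Y_1)$ ([D], th. 2.2.1)). So $f(X)\cap g(Y)$ does not lie in a fibre of $p_i$. ∎

### 8. Conclusion

The first part gives a sharp bound from global equations, and the second gives positivity from the normal bundle alone. The bound does need global information. A chain of $d$ lines spanning $\mathbf P^d$ has $N(-1)$ nef, and cutting it in the middle gives $B\bullet B'=1$.

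Does theorem 3.2 remain true when $E\otimes L^{-1}$ is only nef? I have not been able to decide this, since the surface used in the proof is then missing. Nor do I know the right quantitative form of corollary 7.3. The first case to consider is the inverse image of a hyperplane of $\mathbf P^2$ times a hyperplane of $\mathbf P^2$ under a finite morphism from a smooth threefold to $\mathbf P^2\times\mathbf P^2$.
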